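\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nm}[1]{\lVert#1\rVert}

\title{Continuous classification of outer actions on $\mathcal{O}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

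\begin{document}
\maketitle

\begin{abstract}
For every countable torsion-free group, we construct cocycle conjugacies
between its amenable outer actions on $\cO_2$ which depend continuously on
the actions, and we prove that they are unique up to a contractible choice.
This covers all outer actions of $\Z^N$.
For every exact group with torsion, there is a compact family of
mutually conjugate amenable outer actions which admits no continuous choice.
\end{abstract}

\section{Introduction}

Uniqueness theorems for outer actions go back to the work of
A. Connes (\cite{Co}) and A. Ocneanu (\cite{O}) on injective factors.
For the Cuntz algebra $\cO_2$, the case of a single automorphism is due to
H. Nakamura (\cite{N}), and H. Matui proved that $\Z^N$ has only one outer
action up to cocycle conjugacy (\cite{M}).
M. Izumi obtained the corresponding result for finite group actions with the
Rohlin property (\cite{I}).
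G. Szab\'o (\cite{Sz}) and Y. Suzuki (\cite{Su}) established equivariant
$\cO_2$-absorption theorems for amenable and for exact groups, respectively.
J. Gabe and G. Szab\'o then classified amenable outer actions on Kirchberg
algebras by equivariant $KK$-theory, and deduced that a torsion-free exact
group with the Haagerup property has a unique amenable outer action on
$\cO_2$ (\cite{GS}).
These theorems treat one pair of actions at a time.
A family of actions over a compact metrizable space $X$ is an action on
$C(X)\otimes\cO_2$, and M. Pagliero and G. Szab\'o classified such actions
when they are amenable, isometrically shift-absorbing and equivariantly
$\cO_2$-stable (\cite{PS}).
Their hypotheses concern the family as a whole, and we shall see that the
last one is not inherited from the members of the family.

In this paper we prove that the cocycle conjugacy in Matui's theorem can be
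chosen continuously over the whole space of outer actions, and we determine
the groups for which this is possible.
Let $G$ be a countable group and let $\cX_G$ be the space of its amenable
outer actions on $\cO_2$, with the point-norm topology.
This space is non-empty exactly when $G$ is exact, and it consists of all
outer actions when $G$ is amenable.
If $G$ is torsion-free, we find a continuous map
$(\alpha,\beta)\mapsto(\theta,u)$ on $\cX_G\times\cX_G$ such that
$\theta\in\Aut(\cO_2)$, $u$ is a $\beta$-cocycle and
\[ \theta\circ\alpha_g\circ\theta^{-1}=\Ad u_g\circ\beta_g\qquad(g\in G) \]
(Corollary \ref{universal}).
The Haagerup property is not needed.
Moreover, a continuous choice over a closed set of parameters always extends
(Theorem \ref{extension}), so the cocycle conjugacies between two given
actions form a contractible space.
For the trivial group, this last assertion is the known contractibility of
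$\Aut(\cO_2)$ (\cite{DP}).
If $G$ is exact and has torsion, no continuous choice exists even on a single
conjugacy class (Theorem \ref{torsion}).
In particular, Izumi's theorem has no continuous version, and continuity is
not a formal consequence of uniqueness.

The paper is arranged as follows.
Section 2 fixes the notation and introduces a Rohlin property for families
of actions.
Our parameter spaces need not be locally compact or finite dimensional, so
we work with an algebra which is in general neither separable nor nuclear.
In Section 3, we prove cohomology vanishing for families with the Rohlin
property.

Section 4 shows that the Rohlin property is automatic for torsion-free groups.
Since open covers may have unbounded multiplicity, local solutions cannot be
glued one dimension at a time.
We glue isometries by a separation argument whose estimates do not depend on
the multiplicity.
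An invariant copy of $\cO_2$ is then produced globally from J.-L. Tu's
extension (\cite{T}) of the Higson--Kasparov theorem (\cite{HK}).
The use of Baum--Connes methods for torsion-free groups in this subject comes
from \cite{Sz,Me,GS}.

Section 5 contains the main theorems.
As in \cite{M}, the last step is the intertwining argument of D. E. Evans and
A. Kishimoto (\cite{EK}).
Section 6 treats groups with torsion, using M. Dadarlat's idea of non-trivial
continuous fields with fibres $\cO_2$ (\cite{D}).

\section{Preliminaries}

Throughout, $A=\cO_2$ and $G$ is a countable discrete group with unit $1$.
We use the following standard facts (\cite{R1,R2}).
The algebra $A$ is isomorphic to its infinite tensor power, its unitary group
$\mathcal{U}(A)$ is connected, and its automorphisms are approximately inner.
A unital separable $C^*$-algebra with approximately central unital copies of
$\cO_2$ absorbs $\cO_2$, and so is $KK$-contractible.
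Every $KK$-contractible unital Kirchberg algebra is isomorphic to $\cO_2$.

By a theorem of J. Cuntz (\cite{Cu}, \cite[Proposition 4.1.4]{R2}), the
$K_0$-group of a properly infinite unital $C^*$-algebra is in bijection with
the equivalence classes of its full properly infinite projections.
We record a consequence.

\begin{lem}\label{Cuntz}
Let $e,f$ be projections in a $C^*$-algebra $M$ with $e\precsim f\precsim e$.
If both $eMe$ and $fMf$ contain $\cO_2$ unitally, then $e\sim f$.
\end{lem}
\begin{proof}
We may assume $f\leq e$. Then $e$ and $f$ are full and properly infinite
in $eMe$, and both have class $0$ in $K_0(eMe)$.
\end{proof}

\bigskip

An action $\alpha$ is outer if $\alpha_g$ is not inner for any $g\neq1$.
An $\alpha$-cocycle is a family of unitaries $(u_g)_{g\in G}$ with
$u_g\alpha_g(u_h)=u_{gh}$.
A cocycle conjugacy from $\alpha$ to $\beta$ is a pair $(\theta,u)$ of an
automorphism and a $\beta$-cocycle such that
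$\theta\alpha_g\theta^{-1}=\Ad u_g\circ\beta_g$.
We give $\Aut(A)$ the point-norm topology, and regard actions and cocycle
conjugacies as points of $\Aut(A)^G$ and $\Aut(A)\times\mathcal{U}(A)^G$.
Composition and inversion,
\[ (\theta',u')(\theta,u)=(\theta'\theta,\theta'(u)u'),\qquad
(\theta,u)^{-1}=(\theta^{-1},\theta^{-1}(u^*)), \]
are continuous.

Let $\alpha$ be an action on a unital $C^*$-algebra $D$.
For finitely supported $\xi:G\to D$, put
$\nm{\xi}=\nm{\sum_h\xi(h)^*\xi(h)}^{1/2}$ and
$(g\xi)(h)=\alpha_g(\xi(g^{-1}h))$.
For a finite set $K\subset G$, we call $\xi$ a $(K,\ep)$-invariant unit vector
if $\sum_h\xi(h)^*\xi(h)=1$ and $\nm{g\xi-\xi}<\ep$ for $g\in K$.
The action is amenable if, for all $K$, $\ep>0$ and finite $\cF\subset D$,
there is such a vector with $\nm{a\xi-\xi a}<\ep$ for $a\in\cF$.
See \cite[Theorem 3.2]{OS} for equivalent definitions, which also cover
non-unital algebras.
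Amenability is invariant under cocycle conjugacy.
If $D=C(Y)$, it is amenability of the $G$-space $Y$, and we always take $\xi$
positive in this case.
If $G$ acts amenably on a non-zero unital $C^*$-algebra, then $G$ is exact
(\cite[Corollary 3.6]{OS}), and so it acts amenably on a compact metrizable
space (\cite[Theorem 5.1.7]{BO}).
We write $\cX_G$ for the space of amenable outer actions of $G$ on $A$.
It is separable and metrizable.

We need the following two results.

\begin{thm}[{\cite{IM}; see \cite[Section 3]{GS}}]\label{pointwise}
Let $\alpha$ be an outer action of $G$ on $A$.
There are isometries $s_n\in A$ such that $\nm{[s_n,a]}\to0$ for all $a\in A$
and $\nm{s_n^*\alpha_g(s_n)}\to0$ for all $g\neq1$.
\end{thm}

\begin{thm}[\cite{T,MN}]\label{Tu}
Suppose that $G$ is torsion-free and acts amenably on a compact metrizable
space $Y$. If $D$ is a separable $G$-$C^*$-algebra which is $KK$-contractible,
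then $C(Y)\otimes D$ is $KK^G$-contractible.
\end{thm}

Indeed, Tu's theorem makes $C(Y)$ a retract in $KK^G$ of a proper
$G$-$C^*$-algebra.
By \cite[Sections 4 and 7]{MN}, the tensor product of a proper algebra with
an algebra which is $KK^H$-contractible for all finite subgroups $H$ is
$KK^G$-contractible.

\bigskip

From now on, $X$ is a separable metrizable space and
\[ B=C_b(X,A). \]
We identify $A$ with the constant functions.
A family of automorphisms, actions, cocycles or cocycle conjugacies always
means a continuous one, indexed by $X$.
A family of actions $x\mapsto\alpha^x$ defines an action on $B$ by
$\alpha_g(b)(x)=\alpha_g^x(b(x))$, and similarly for automorphisms.

Fix a free ultrafilter $\omega$ on $\N$.
Automorphisms of $B$ extend to the ultrapower $B^\omega$.
We use two routine principles.
The first is Kirchberg's $\ep$-test (see \cite[Section 1]{Sz}):
a countable system of equations in contractions of $B^\omega$, involving the
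algebraic operations, given elements and automorphisms induced from $B$, has
a solution whenever every finite subsystem has approximate solutions.
The unknown may also be a map from a separable $C^*$-algebra which is
represented by a sequence of unital completely positive maps into $B$.
The second is coordinatewise choice: an approximation property which holds
relative to every finite subset of $B$ holds exactly in $B^\omega$ relative to
every separable subset of $B^\omega$.

\begin{df}\label{Rohlin}
A family $\alpha$ of actions has the Rohlin property if, for every separable
$\alpha$-invariant $C^*$-subalgebra $S\subset B^\omega$, the relative commutant
$B^\omega\cap S'$ contains
\begin{itemize}
\item[(R1)] an isometry $s$ with $s^*\alpha_g(s)=0$ for all $g\neq1$;
\item[(R2)] a separable unital commutative $\alpha$-invariant $C^*$-subalgebra
on which the action is amenable;
\item[(R3)] a unital copy of $\cO_2$ which is fixed pointwise by $\alpha$.
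\end{itemize}
\end{df}

By enlarging $S$, we can make each of these commute with any countable set
chosen earlier, and with all its translates.
Condition (R1) plays the role of Rohlin towers. It is modelled on the
isometric shift-absorption of \cite{GS}.

\section{Cohomology vanishing}

The following proof combines the averaging method of \cite{IM,GS} with
Connes' $2\times2$ matrix trick.

\begin{thm}\label{CVanish}
Let $\alpha$ be a family with the Rohlin property, let $S\subset B^\omega$ be
a separable $\alpha$-invariant $C^*$-subalgebra, and put $F=B^\omega\cap S'$.
For every $\alpha$-cocycle $u$ in $F$, there is a unitary $v\in F$ with
$u_g=v\alpha_g(v^*)$ for all $g\in G$.
\end{thm}
\begin{proof}
Take $C\subset F$ as in (R2), commuting with all translates of the $u_g$.
Take $s\in F$ as in (R1), commuting with these translates and with $C$.
The isometries $s_h=\alpha_h(s)$ have orthogonal ranges.
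For a $(K,\ep)$-invariant unit vector $\eta:G\to C$, set
\[ V=\sum_hs_hu_h\eta(h),\qquad V'=\sum_hs_hu_h^*\eta(h). \]
These are isometries in $F$.
By the cocycle identity, $u_g\alpha_g(V)$ and $\alpha_g(V')u_g^*$ are given by
the same formulas with $g\eta$ in place of $\eta$.
Hence they are within $\ep$ of $V$ and $V'$ for $g\in K$.
The $\ep$-test gives isometries $V,V'\in F$ with $u_g\alpha_g(V)=V$ and
$\alpha_g(V')u_g^*=V'$ for all $g$.

Let $M$ be the fixed point algebra of the action
$\Ad\diag(1,u_g)\circ\alpha_g$ on $M_2(F)$.
It contains $e_{11}$, $e_{22}$, $Ve_{21}$ and $V'e_{12}$, so
$e_{11}\precsim e_{22}\precsim e_{11}$ in $M$.
A copy of $\cO_2$ as in (R3) which commutes with the $u_g$ embeds unitally
in both corners.
By Lemma \ref{Cuntz}, $ve_{21}\in M$ for some unitary $v\in F$.
This means $u_g\alpha_g(v)=v$.
\end{proof}

\begin{cor}\label{appCVanish}
Let $\alpha$ be a family with the Rohlin property.
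Given finite sets $\cF\subset B$, $K\subset G$ and $\ep>0$, there are finite
sets $\cG\subset B$, $L\subset G$ and $\kappa>0$ with the following property.
If $u$ is an $\alpha$-cocycle in $B$ and $\nm{[u_g,b]}<\kappa$ for $g\in L$
and $b\in\cG$, then some unitary $v\in B$ satisfies
\[ \nm{u_g-v\alpha_g(v^*)}<\ep\quad(g\in K),\qquad
\nm{[v,b]}<\ep\quad(b\in\cF). \]
If $\cF$ is empty, we may take $\cG$ empty.
\end{cor}
\begin{proof}
Let $S$ be the invariant unital $C^*$-subalgebra generated by $\cF$.
If the assertion failed, a sequence of counterexamples would give a cocycle
in $B^\omega\cap S'$.
Lifting the unitary of Theorem \ref{CVanish} to a sequence of unitaries in
$B$ gives a contradiction.
\end{proof}

\section{Rohlin type theorem}

Call a collection $\cY$ of continuous maps $X\to A$ locally finite if each
point has a neighbourhood on which all but finitely many members vanish.
The maps need not be bounded.
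Multiplying the members by constants preserves local finiteness.
Therefore the bound $1$ in the next two lemmas can be replaced by any positive
constants, one for each member of $\cY$.

\begin{lem}\label{central}
Let $\cY$ be locally finite.
There are isometries $r_1,r_2\in B$ with $r_1r_1^*+r_2r_2^*=1$ and
$\nm{[r_i,y]}\leq1$ for $i=1,2$ and $y\in\cY$.
In particular, the commutant of any separable subset of $B^\omega$ contains
$\cO_2$ unitally.
\end{lem}
\begin{proof}
Write $A=\bigotimes_{n\geq1}\cO_2$, and let $r_1(n),r_2(n)$ be the generators
of the $n$-th factor.
The unitary $\sum_ir_i(n+1)r_i(n)^*$ is connected to $1$ in the tensor product
of the $n$-th and $(n+1)$-st factors.
Hence we can interpolate to a continuous path of Cuntz generators
$r_1(t),r_2(t)$, $t\geq1$, with $\nm{[r_i(t),a]}\to0$ for all $a\in A$.

Each point of $X$ has a neighbourhood $U$ and a number $T_U\geq1$ such that
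$\nm{[r_i(t),y(x)]}\leq1$ for $x\in U$, $t\geq T_U$ and $y\in\cY$.
Average the numbers $T_U$ with a partition of unity.
The resulting continuous function $\tau$ has the property that for each $x$,
$\tau(x)\geq T_U$ for some $U\ni x$.
The maps $x\mapsto r_i(\tau(x))$ are as required.
\end{proof}

\begin{lem}\label{separate}
Let $\alpha$ be a family of actions, let $K\subset G$ be finite, and let $\cY$
be locally finite.
There are isometries $p,q\in B$ such that
\[ [p,y],\quad[q,y],\quad p^*y\alpha_g(q),\quad q^*y\alpha_g(p) \]
have norm at most $1$ for all $y\in\cY$ and $g\in K$.
\end{lem}
\begin{proof}
Start with $p=q=1$, and treat the $2\lvert K\rvert$ requirements of the last two
types one at a time.
To treat $p^*y\alpha_g(q)$, take $r_1,r_2$ from Lemma \ref{central} such that
their commutators with $y'=p^*y\alpha_g(q)$ have norm at most $1$, and those
with $y$ and $\alpha_g(y)$ have norm at most $1/(2\lvert K\rvert)$, for all
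$y\in\cY$.
Replace $p$ by $pr_1$ and $q$ by $q\alpha_g^{-1}(r_2)$.
Then $y'$ is replaced by $r_1^*y'r_2=r_1^*[y',r_2]$, of norm at most $1$.
The other expressions $p^*y\alpha_h(q)$ and $q^*y\alpha_h(p)$ are multiplied on
both sides by contractions, so their norms do not grow.
The norms of $[p,y]$ and $[q,y]$ grow by at most $1/(2\lvert K\rvert)$.
To treat $q^*y\alpha_g(p)$, exchange $p$ and $q$.
\end{proof}

The next proposition gives (R1) when $\theta=\id$.

\begin{prop}\label{isometry}
Let $\alpha$ be a family of outer actions and $\theta$ a family of
automorphisms.
For every separable $C^*$-subalgebra $S\subset B^\omega$, there is an isometry
$s\in B^\omega$ such that $bs=s\theta(b)$ for $b\in S$ and
$s^*\alpha_g(s)=0$ for $g\neq1$.
\end{prop}
\begin{proof}
Let $\cF\subset B$ and $K\subset G$ be finite sets containing the units, and
let $\ep>0$.
Put $z_{1,b}=\theta(b)$, and $z_{g,b}=0$ for $g\neq1$.
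We will find $s\in B$ with
\begin{equation}\label{goal}
\nm{s^*b\alpha_g(s)-z_{g,b}}\leq3\ep\qquad(g\in K,\ b\in\cF).
\end{equation}
This suffices. Indeed, it gives $s\in B^\omega$ with $s^*\alpha_g(s)=0$ for
$g\neq1$ and $s^*bs=\theta(b)$ for $b\in S+\C1$, and then
$(bs-s\theta(b))^*(bs-s\theta(b))=0$.

Fix $x\in X$.
Multiply an isometry from Theorem \ref{pointwise} on the right by $w^*$, where
$\Ad w$ approximates $\theta^x$.
We obtain an isometry of $A$ which satisfies \eqref{goal} at $x$, with error
less than $\ep$.
The same estimate holds near $x$.
Thus there are a locally finite partition of unity $(f_i)_{i\geq1}$ and
isometries $s_i\in A$ such that
\[ \nm{s_i^*b(x)\alpha_g^x(s_i)-z_{g,b}(x)}<\ep
\qquad(f_i(x)\neq0,\ g\in K,\ b\in\cF). \]
Put $y_{ij}^{g,b}=(f_if_j)^{1/2}s_i^*b\alpha_g(s_j)$.
For fixed $i$, the maps $y_{ij}^{g,b}$ and $y_{ji}^{g,b}$ form a locally finite
collection.

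We choose isometries $p_i,q_i\in B$ by induction, writing
$P_i=p_1\cdots p_{i-1}$.
By Lemma \ref{separate}, we can arrange that the commutators of $p_i$ and $q_i$
with $\theta(\cF)$ have norm at most $2^{-i}\ep$, and that
\[ q_i^*P_i^*y_{ij}^{g,b}\alpha_g(P_i)\alpha_g(p_i)\quad\text{and}\quad
p_i^*P_i^*y_{ji}^{g,b}\alpha_g(P_i)\alpha_g(q_i) \]
have norm at most $2^{-i-j}\ep$ for all $j>i$, $g\in K$ and $b\in\cF$.
Let $t_i=P_iq_i$.
For $j>i$, the isometry $t_j$ is $P_ip_i$ times an isometry. Therefore
\[ \nm{t_i^*y_{ij}^{g,b}\alpha_g(t_j)}\leq2^{-i-j}\ep\quad(i\neq j),\qquad
\nm{[t_i,\theta(b)]}\leq\ep. \]
The locally finite sum $s=\sum_if_i^{1/2}s_it_i$ is continuous, and
\[ s^*b\alpha_g(s)=\sum_if_i\,t_i^*s_i^*b\alpha_g(s_i)\alpha_g(t_i)
+\sum_{i\neq j}t_i^*y_{ij}^{g,b}\alpha_g(t_j). \]
The second sum has norm at most $\ep$.
The first is within $\ep$ of $\sum_if_it_i^*z_{g,b}\alpha_g(t_i)$, which is
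within $\ep$ of $z_{g,b}$.
This proves \eqref{goal}. The case $g=1$, $b=1$ shows that $s$ is bounded.
\end{proof}

For a single action, equivariant completely positive maps into central
sequence algebras appear in \cite{OS}.
We make their range commutative by the familiar device of averaging many
commuting copies.

\begin{lem}\label{commutative}
Every family $\alpha$ of amenable actions satisfies \textup{(R2)}.
\end{lem}
\begin{proof}
Fix an amenable compact metrizable $G$-space $Y$ and a point $y_0\in Y$.
For a unit vector $\xi:G\to A$, define a unital completely positive map
$\phi:C(Y)\to A$ by
\[ \phi(f)=\sum_hf(hy_0)\xi(h)^*\xi(h). \]
For $\nm{f}\leq1$, $a\in A$, and with $g\xi$ computed using $\alpha^x$, we have
\[ \nm{\alpha^x_g(\phi(f))-\phi(gf)}\leq2\nm{g\xi-\xi},\qquad
\nm{[\phi(f),a]}\leq\nm{a\xi-\xi a}+\nm{a^*\xi-\xi a^*}. \]
So at each $x$ there is a map which is almost equivariant on a given finite
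set, and whose range almost commutes with the values of given elements of $B$.
These conditions are open in $x$ and convex in $\phi$.
A partition of unity gives maps $C(Y)\to B$ with the same properties.
Hence, for every separable $S\subset B^\omega$, there is an equivariant unital
completely positive map $C(Y)\to B^\omega\cap S'$.

Choose such maps $\phi_1,\phi_2,\dots$ successively, so that different maps
have commuting ranges.
The averages $\psi_m=m^{-1}\sum_{j=1}^m\phi_j$ satisfy
\[ \nm{[\psi_m(f),\psi_m(f')]}\leq2\nm{f}\nm{f'}/m. \]
The $\ep$-test gives an equivariant unital completely positive map
$\psi:C(Y)\to B^\omega\cap S'$ whose range generates a commutative algebra $C$.

Let $\eta:G\to C(Y)$ be a $(K,\ep)$-invariant unit vector, and put
$\eta'(h)=\psi(\eta(h)^2)^{1/2}$.
Then $\eta'$ is a unit vector over $C$.
Since $(a-b)^2\leq\lvert a^2-b^2\rvert$ for $a,b\geq0$, and
$\lvert\psi(f)\rvert\leq\psi(\lvert f\rvert)$ for real $f$, we get
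\[ \nm{g\eta'-\eta'}^2\leq
\Bigl\lVert\sum_h\lvert(g\eta)(h)^2-\eta(h)^2\rvert\Bigr\rVert<2\ep
\qquad(g\in K). \]
Thus the action on $C$ is amenable.
\end{proof}

The following lemma is the only place where the absence of torsion is used.
The passage from a Kasparov module to almost invariant projections is in the
spirit of \cite{CH}.

\begin{lem}\label{path}
Let $G$ be torsion-free and let $\alpha$ be a family in $\cX_G$.
Let $S\subset B^\omega$ be a separable invariant $C^*$-subalgebra, and put
$F=B^\omega\cap S'$.
\begin{enumerate}
\item The fixed point algebra $F^\alpha$ contains a sequence of isometries with
mutually orthogonal ranges.
\item For finite $K\subset G$ and $\ep>0$, there are an isometry $V\in F$ and a
continuous path of projections $(q_t)_{t\in[0,1]}$ in $M_2(F)$ such that
\[ q_0=\diag(VV^*,1),\qquad q_1=\diag(0,1), \]
and $\nm{\alpha_g(V)-V}<\ep$, $\nm{\alpha_g(q_t)-q_t}<\ep$ for all $g\in K$ and
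all $t$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{central}, there are separable unital invariant subalgebras
$D_1\subset D_2\subset\cdots$ of $F$ such that $D_{n+1}$ contains a unital copy
of $\cO_2$ commuting with $D_n$.
The closure $D$ of their union is $KK$-contractible.
Take $C\subset F\cap D'$ as in (R2), and let $E=C^*(C,D)$.
Then $C$ is central in $E$, and $E$ is an equivariant quotient of $C\otimes D$.
By Theorem \ref{Tu},
\begin{equation}\label{zero}
[1_E]=0\quad\text{in }KK^G(\C,E).
\end{equation}

In $F\cap E'$, take $s$ as in (R1) and isometries $r_1,r_2,\dots$ with
orthogonal ranges.
The isometries $s_{h,i}=\alpha_h(sr_i)$ have orthogonal ranges and commute with
$E$.
So $\delta_{h,i}\otimes y\mapsto s_{h,i}y$ defines an equivariant map $\iota$
from the Hilbert module $H=\ell^2(G\times\N)\otimes E$ to $F$ which preserves
inner products.
It induces an equivariant homomorphism $\mathbb{K}(H)\to F$, again denoted by
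$\iota$.

(1). For a $(K,\ep)$-invariant unit vector $\eta:G\to C$, the elements
$\sum_hs_{h,i}\eta(h)$, $i\in\N$, are almost invariant isometries with
orthogonal ranges. Apply the $\ep$-test.

(2). Write $IE=C([0,1],E)$.
By \eqref{zero}, there is a countably generated graded $G$-Hilbert $IE$-module
$\cE$ whose fibre at $0$ is $E$ in even degree and whose fibre at $1$ is zero,
together with an odd self-adjoint contraction $T$ on $\cE$ such that $1-T^2$ and
all $g(T)-T$ are compact.
The algebra $\mathbb{K}(\cE)$ has an even, asymptotically $G$-invariant
approximate unit $(e_n)$ (\cite[Lemma 1.4]{Ka}).
Replacing $T$ by $(1-e_n)^{1/2}T(1-e_n)^{1/2}$, we may assume that
$\nm{g(T)-T}$ is as small as we wish for $g\in K$.

Let $\Gamma$ be the grading operator and $R=(1-T^2)^{1/2}$.
Then $U=T+\Gamma R$ is a self-adjoint unitary, and
\[ U\,\frac{1+\Gamma}{2}\,U=\frac{1-\Gamma}{2}+k,\qquad k=\Gamma R^2+TR. \]
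The left side is a projection.
The operator $k$ is compact and almost invariant under $K$, and it equals $1$
on the fibre at $0$.

By Kasparov's stabilization theorem, there is an even adjointable isometry
$W_0$ from $\cE$ into the graded sum of two copies of $\ell^2(\N)\otimes IE$.
For an almost invariant unit vector $\eta:G\to C$, define
\[ W\zeta=\sum_h\delta_h\otimes h\bigl(W_0(h^{-1}\zeta)\bigr)\eta(h). \]
As $C$ is central in $E$, this is an even adjointable isometry from $\cE$ into
the graded sum of two copies of $C([0,1],H)$, and
$\nm{g(W)-W}\leq\nm{g\eta-\eta}$.
Because $W$ is even, $\diag(0,1)+WkW^*$ is a projection. Hence so is
\[ q=\diag(0,1)+\iota(WkW^*)\in C([0,1],M_2(F)). \]
Let $V\in F$ be the image under $\iota\circ W$ of the invariant vector $1_E$ in
the fibre at $0$.
Then $V$ is an isometry, $q_0=\diag(VV^*,1)$ and $q_1=\diag(0,1)$.
The estimates hold once $T$ and $\eta$ are sufficiently invariant.
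\end{proof}

\begin{thm}\label{Rohlintype}
If $G$ is torsion-free, every family in $\cX_G$ has the Rohlin property.
\end{thm}
\begin{proof}
Only (R3) remains.
Take $F$, $V$ and $q_t$ as in Lemma \ref{path}.
Choose $0=t_0<\dots<t_n=1$ with $\nm{q_{t_i}-q_{t_{i-1}}}<\ep$, and put
\[ Q=1\oplus q_{t_1}\oplus\dots\oplus q_{t_{n-1}}\in M_{2n-1}(F). \]
The projection $VV^*\oplus Q=q_{t_0}\oplus\dots\oplus q_{t_{n-1}}$ is within
$\ep$ of $q_{t_1}\oplus\dots\oplus q_{t_n}$.
The latter is conjugate to $0\oplus Q$ by a scalar permutation matrix $\Pi$.
Thus $y=\Pi(V\oplus Q)$ satisfies
\[ y^*y=1\oplus Q,\qquad\nm{yy^*-0\oplus Q}<\ep, \]
and $y$ and $Q$ are $\ep$-invariant under $K$.
These bounds do not depend on $n$.
Using Lemma \ref{path} (1), embed $M_{2n-1}(F)$ equivariantly in $F$.
We may then assume that $Q\in F$ and $y\in M_2(F)$.

The $\ep$-test now gives a projection $Q\in F^\alpha$ with
$1\oplus Q\sim0\oplus Q$ over $F^\alpha$.
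So $[1]=0$ in $K_0(F^\alpha)$.
Since $F^\alpha$ is properly infinite, Cuntz's theorem gives $1\oplus1\sim1$,
which is (R3).
\end{proof}

\section{Classification}

In this section $G$ is torsion-free.

\begin{lem}\label{inner}
Let $\theta$ be a family of automorphisms and $S\subset B^\omega$ a separable
$C^*$-subalgebra.
There is a unitary $w\in B^\omega$ with $wbw^*=\theta(b)$ for $b\in S$.
\end{lem}
\begin{proof}
Let $M$ be the commutant of $\{\diag(b,\theta(b))\mid b\in S\}$ in
$M_2(B^\omega)$.
Apply Proposition \ref{isometry}, for the trivial group, to $\theta$ and to
$\theta^{-1}$.
It gives $e_{11}\precsim e_{22}\precsim e_{11}$ in $M$.
By Lemmas \ref{central} and \ref{Cuntz}, $we_{21}\in M$ for some unitary $w$.
\end{proof}

The next step is to implement the difference of two families by a cocycle.
We obtain it from an almost invariant projection, constructed from a scaling
element as in \cite{BC}.

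\begin{lem}\label{1-cocycle}
Let $\alpha,\beta$ be families in $\cX_G$.
For finite sets $\cF\subset B$, $K\subset G$ and $\ep>0$, there is a unitary
$v\in B$ such that
\[ \nm{\Ad(v\alpha_g(v^*))\circ\alpha_g(b)-\beta_g(b)}<\ep
\qquad(g\in K,\ b\in\cF). \]
\end{lem}
\begin{proof}
Let $S\subset B$ be a separable unital $C^*$-subalgebra which contains $\cF$
and is invariant under $\alpha$ and $\beta$.
By Theorem \ref{CVanish}, it is enough to find an $\alpha$-cocycle $u$ in
$B^\omega$ with
\begin{equation}\label{intertwine}
u_g\alpha_g(b)=\beta_g(b)u_g\qquad(g\in G,\ b\in S).
\end{equation}

Consider the action $\gamma_g=\Ad\lambda_g\otimes\alpha_g$ on
$\mathbb{K}(\ell^2(G))\otimes B^\omega$, where $\lambda$ is the left regular
representation.
For $b\in S$, let $\pi(b)$ be the diagonal multiplier with entries
$\pi_h(b)=\alpha_h\beta_h^{-1}(b)$.
Then $\gamma_g(\pi(b))=\pi(\beta_g(b))$.
So the relative commutant $M$ of $\pi(S)$ in
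$\mathbb{K}(\ell^2(G))\otimes B^\omega$ is $\gamma$-invariant.

By Lemma \ref{inner}, choose unitaries $w_h\in B^\omega$ implementing $\pi_h$
on $S$.
Choose isometries $r_l\in B^\omega\cap S'$, $l\in G\sqcup\{*\}$, with
orthogonal ranges.
The elements $y_l=e_{1,l}\otimes r_lw_l^*$, $l\in G$, belong to $M$.
Take $C$ as in (R2), commuting with $S$ and with all translates of the $w_h$
and $r_l$.

Fix a finite set $L\subset G$ and $\kappa>0$.
Let $\eta:G\to C$ be an $(L,\kappa)$-invariant unit vector.
Choose a finitely supported function $f:G\to[0,1]$ which equals $1$ on the
support of $\eta$ and satisfies $\lvert f(g^{-1}h)-f(h)\rvert<\kappa$ for
$g\in L$, $h\in G$.
A slowly decreasing function of the word distance to that support will do.
Regard $f$ as a diagonal matrix, and put
\[ z=\sum_{h,k}f(k)\eta(h)\gamma_h(y_{h^{-1}k})\in M. \]
Since $\gamma_h(y_l)$ lies in row $h$ and column $hl$, we have $z^*z=f^2$ and
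$fz=z$.
The element $\gamma_g(z)$ is given by the same formula with $g\eta$ and
$f(g^{-1}\,\cdot\,)$ in place of $\eta$ and $f$.
Hence $\nm{\gamma_g(z)-z}<2\kappa$ for $g\in L$.
It follows that $Z=z+(1-f^2)^{1/2}$ is an isometry, and that $p=1-ZZ^*$ is a
projection in $M$ with finitely many non-zero entries such that
\[ \nm{\gamma_g(p)-p}\leq\kappa':=4\kappa+2\sqrt{2\kappa}\qquad(g\in L). \]

We claim that $p\sim e_{1,1}$ in $M$.
The element $z'=\sum_he_{h,1}\otimes\eta(h)\alpha_h(r_*)w_h$ of $M$ satisfies
$z'^*z'=e_{1,1}$ and $Z^*z'=0$. Thus $e_{1,1}\precsim p$.
A finite sum of the $y_l$ shows that $p\precsim e_{1,1}$.
A copy of $\cO_2$ commuting with $S$ and with the entries of $p$ embeds
unitally in both corners, so Lemma \ref{Cuntz} proves the claim.

We obtain a finitely supported column $t:G\to B^\omega$ with $t^*t=1$,
$tt^*=p$ and $tb=\pi(b)t$ for $b\in S$.
Put $u_g=t^*(gt)$, where $(gt)(h)=\alpha_g(t(g^{-1}h))$.
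Since $(gt)\alpha_g(b)=\pi(\beta_g(b))(gt)$, these contractions satisfy
\eqref{intertwine}. Moreover,
\[ u_g^*u_g=(gt)^*p(gt),\quad u_gu_g^*=t^*\gamma_g(p)t,\quad
u_g\alpha_g(u_h)=t^*\gamma_g(p)(ght). \]
For $g\in L$, these are within $\kappa'$ of $1$, $1$ and $u_{gh}$.
As $L$ and $\kappa$ are arbitrary, the $\ep$-test gives the required cocycle.
\end{proof}

We come to the main theorem.
Fix a dense sequence $(a_j)_{j\geq1}$ in the unit ball of $A$, and an
increasing sequence $(K_n)_{n\geq0}$ of finite sets with union $G$.

\begin{thm}\label{main}
Let $G$ be a countable torsion-free group, let $X$ be a separable metrizable
space, and let $\alpha,\beta:X\to\cX_G$ be continuous.
Then there is a continuous family $(\theta^x,u^x)_{x\in X}$ of cocycle
conjugacies from $\alpha^x$ to $\beta^x$.
Given a finite set $K\subset G$ and $\ep>0$, we can arrange that
$\nm{u_g^x-1}<\ep$ for all $g\in K$ and $x\in X$.
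\end{thm}
\begin{proof}
Put $\gamma^0=\alpha$, $\gamma^1=\beta$ and $V_{-2}=V_{-1}=1$.
We construct families $\gamma^n$ in $\cX_G$, $\gamma^n$-cocycles $u^n$ in $B$
and unitaries $v_n\in B$, with
\[ \gamma_g^{n+2}=\Ad u_g^n\circ\gamma_g^n,\qquad V_n=v_nV_{n-2}. \]
Let $\cF_n=\{a_j,V_{n-2}a_jV_{n-2}^*\mid j\leq n\}$.
Let $(\cG_n,L_n,\kappa_n)$ be given by Corollary \ref{appCVanish} for
$\gamma^n$, $\cF_n$, $K_n$ and $2^{-n}$. It applies by Theorem
\ref{Rohlintype}.
We maintain the condition
\begin{equation}\label{close}
\nm{\gamma_g^{n+1}(b)-\gamma_g^n(b)}<\kappa_n/2
\qquad(g\in L_n,\ b\in(\gamma_g^n)^{-1}(\cG_n)).
\end{equation}
It holds for $n=0$, because $\cF_0$ and $\cG_0$ are empty.

At step $n$, the families $\gamma^n,\gamma^{n+1}$ and the unitaries
$V_{n-2},V_{n-1}$ are known, and hence so is
$(\cG_{n+1},L_{n+1},\kappa_{n+1})$.
By Lemma \ref{1-cocycle}, choose a coboundary $u^n$ for which $\gamma^{n+2}$ is
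so close to $\gamma^{n+1}$ that \eqref{close} holds for $n+1$, and
\begin{align}
\nm{\gamma_g^{n+2}(b)-\gamma_g^{n+1}(b)}&<\kappa_n/2
&&(g\in L_n,\ b\in(\gamma_g^n)^{-1}(\cG_n)),\label{second}\\
\nm{\gamma_g^{n+2}(a_j)-\gamma_g^{n+1}(a_j)}&<2^{-n}
&&(g\in K_n,\ j\leq n).\label{third}
\end{align}
By \eqref{close} and \eqref{second}, $\nm{[u_g^n,b]}<\kappa_n$ for $g\in L_n$
and $b\in\cG_n$.
So there is a unitary $v_n$ with
\begin{equation}\label{fourth}
\nm{v_n^*u_g^n\gamma_g^n(v_n)-1}<2^{-n}\quad(g\in K_n),\qquad
\nm{[v_n,b]}<2^{-n}\quad(b\in\cF_n).
\end{equation}
This completes the induction.

Fix $i\in\{0,1\}$ and let $n\equiv i$ modulo $2$.
By \eqref{fourth}, the sequences $V_naV_n^*$ and $V_n^*aV_n$ converge in $B$ for
every $a\in A$.
Thus $\Ad V_n$ converges to a continuous family $\theta_i$ of automorphisms.
The $\gamma^i$-cocycles
\[ c_g^n=V_n^*\,u_g^nu_g^{n-2}\cdots u_g^i\,\gamma_g^i(V_n) \]
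satisfy
\[ \gamma_g^{n+2}=\Ad V_n\circ\Ad c_g^n\circ\gamma_g^i\circ\Ad V_n^*,\qquad
c_g^n=V_{n-2}^*\,v_n^*u_g^n\gamma_g^n(v_n)\,V_{n-2}\,c_g^{n-2}. \]
By \eqref{fourth}, $c_g^n$ converges in $B$, and the limit is a
$\gamma^i$-cocycle $c^{(i)}$.
Passing to the limit at each $x$ and using \eqref{third}, we get
\[ \theta_0\circ\Ad c_g^{(0)}\circ\alpha_g\circ\theta_0^{-1}
=\theta_1\circ\Ad c_g^{(1)}\circ\beta_g\circ\theta_1^{-1}. \]
Hence $\theta=\theta_1^{-1}\theta_0$ and $u_g=\theta(c_g^{(0)})^*c_g^{(1)}$ form
a family of cocycle conjugacies from $\alpha$ to $\beta$.

Finally, Corollary \ref{appCVanish} gives a unitary $v\in B$ with
$\nm{u_g-v\beta_g(v^*)}<\ep$ for $g\in K$.
Replace $(\theta,u)$ by $(\Ad v^*\circ\theta,(v^*u_g\beta_g(v))_g)$.
\end{proof}

\begin{cor}\label{universal}
Let $G$ be a countable torsion-free group.
There are cocycle conjugacies $\Theta(\beta,\alpha)$ from $\alpha$ to $\beta$,
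depending continuously on $(\alpha,\beta)\in\cX_G\times\cX_G$, such that
\[ \Theta(\alpha,\alpha)=(\id,1),\qquad
\Theta(\gamma,\beta)\Theta(\beta,\alpha)=\Theta(\gamma,\alpha). \]
Their cocycles can be made uniformly as close to $1$ as we wish on a given
finite subset of $G$.
\end{cor}
\begin{proof}
Fix $\delta\in\cX_G$. Apply Theorem \ref{main} with $X=\cX_G$ to the identity
family and the constant family $\delta$.
It gives $\Theta_\alpha$ from $\alpha$ to $\delta$.
Put $\Theta(\beta,\alpha)=\Theta_\beta^{-1}\Theta_\alpha$.
\end{proof}

We turn to the uniqueness of this choice.
Let $X_0$ be a closed subset of $X$, put $B_0=C_b(X_0,A)$, and regard
$\delta\in\cX_G$ as a constant family.

\begin{lem}\label{extendu}
Let $\cF$ be a finite set of contractions in $B$, let $K\subset G$ be finite,
and let $0<\ep<1$.
Suppose that a unitary $y\in B_0$ satisfies $\nm{[y,b|_{X_0}]}<\ep$ for
$b\in\cF$ and $\nm{\delta_g(y)-y}<\ep$ for $g\in K$.
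Then $y$ extends to a unitary of $B$ which satisfies these estimates on $X$
with $7\ep$ in place of $\ep$.
\end{lem}
\begin{proof}
By Dugundji's theorem and polar decomposition, $y$ extends to a unitary valued
map on an open neighbourhood $U$ of $X_0$.
We may assume that the estimates hold at each point of $U$.
Let $D=C_b(U,A)$.
By Theorem \ref{Rohlintype}, $D^\omega$ contains a pointwise fixed unital copy
of $\cO_2$ which commutes with $y$ and $\cF|_U$.
By \cite[Lemma 5.1]{HR} and its proof (see \cite[Lemma 3.1]{M}), there is a path
of unitaries $y_t$ from $y$ to $1$ in $C^*(y,\cO_2)$ such that
$\nm{[y_t,b]}\leq4\nm{[y,b]}$ for all $b$ commuting with this copy of $\cO_2$.
We use this in $D^\omega\rtimes G$, for $b\in\cF|_U$ and for the unitaries
implementing $\delta_g$.

Subdivide the path, lift the subdivision points, and take a suitable
coordinate.
We obtain unitaries $y=z_0,z_1,\dots,z_m=1$ in $D$ with
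$\nm{z_i-z_{i-1}}<\ep$ which satisfy the estimates with $5\ep$.
Joining them by short geodesics gives a path $z(t)$, $t\in[0,1]$, from $y$ to $1$
which satisfies the estimates with $7\ep$.
Choose a continuous $\phi:X\to[0,1]$ which vanishes on $X_0$ and equals $1$ on a
neighbourhood of $X\setminus U$.
The required extension is $z(\phi(x))(x)$ on $U$, and $1$ elsewhere.
\end{proof}

\begin{thm}\label{extension}
Let $G$, $X$, $\alpha$ and $\beta$ be as in Theorem \ref{main}, and let
$X_0\subset X$ be closed.
Every continuous family of cocycle conjugacies from $\alpha|_{X_0}$ to
$\beta|_{X_0}$ extends to one from $\alpha$ to $\beta$.
\end{thm}
\begin{proof}
By Theorem \ref{main}, we may assume that $\alpha=\beta=\delta$ is constant.
Let $(\theta,u)$ be the given family on $X_0$.
Let $S\subset B_0$ be a separable $\delta$-invariant $C^*$-subalgebra containing
$A$ and $\theta^{-1}(A)$.
By Lemma \ref{inner}, some unitary $w\in B_0^\omega$ implements $\theta$ on $S$.
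Then $w^*u_g\delta_g(w)$ is a $\delta$-cocycle in $B_0^\omega\cap S'$.
By Theorem \ref{CVanish}, it equals $v\delta_g(v^*)$ for a unitary
$v\in B_0^\omega\cap S'$.
Lifting $wv$, we find unitaries $W_n\in B_0$, $n\geq2$, such that
\[ \nm{W_nbW_n^*-\theta(b)}<2^{-n},\qquad\nm{W_n\delta_g(W_n^*)-u_g}<2^{-n} \]
for $b\in\{a_j,\theta^{-1}(a_j)\mid j\leq n\}$ and $g\in K_n$.

We extend these to unitaries $\widetilde W_n\in B$ by induction.
For $W_2$, use Lemma \ref{extendu} with empty $\cF$ and $K$.
Suppose that $\widetilde W_n$ has been chosen, and put $y_n=W_n^*W_{n+1}$.
For $j\leq n$, the element $W_n^*a_jW_n$ is within $2^{-n}$ of $\theta^{-1}(a_j)$.
Hence, for $j\leq n$ and $g\in K_n$, the elements
\[ [y_n,a_j],\qquad[y_n,W_n^*a_jW_n],\qquad\delta_g(y_n)-y_n \]
have norm less than $2^{1-n}$.
Extend $y_n$ to $\tilde y_n$ by Lemma \ref{extendu}, with
$\cF=\{a_j,\widetilde W_n^*a_j\widetilde W_n\mid j\leq n\}$ and $K=K_n$.
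Put $\widetilde W_{n+1}=\widetilde W_n\tilde y_n$.

The errors are summable, so
$\widetilde W_na\widetilde W_n^*$, $\widetilde W_n^*a\widetilde W_n$ and
$\widetilde W_n\delta_g(\widetilde W_n^*)$ converge in $B$ for all $a\in A$ and
$g\in G$.
Therefore the cocycle conjugacies
$(\Ad\widetilde W_n,(\widetilde W_n\delta_g(\widetilde W_n^*))_g)$ from $\delta$
to itself converge to a continuous family of cocycle conjugacies on $X$.
It extends $(\theta,u)$.
\end{proof}

\begin{cor}\label{contractible}
Let $G$ be a countable torsion-free group and $\alpha,\beta\in\cX_G$.
The space of cocycle conjugacies from $\alpha$ to $\beta$ is an absolute
extensor for separable metrizable spaces.
In particular, it is contractible.
\end{cor}
\begin{proof}
Apply Theorem \ref{extension} to constant families.
\end{proof}

\section{Groups with torsion}

In this section $G$ is a countable exact group and $H\subset G$ is a subgroup
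of prime order $p$.
We first need an action whose restriction to $H$ has non-trivial $K$-theory.
For $G=\Z/2\Z$, such actions already appear in \cite{I}.

\begin{lem}\label{nontrivial}
There is $\gamma\in\cX_G$ with $K_*(A\rtimes_\gamma H)\neq0$.
\end{lem}
\begin{proof}
Let $H$ act trivially on $M_{p^\infty}$ and by $\Ad\lambda$ on
$\mathbb{K}(\ell^2(H))$.
Let $D_0$ be the mapping cone of the unital inclusion
$M_{p^\infty}\to M_{p^\infty}\otimes\mathbb{K}(\ell^2(H))$.
This inclusion induces multiplication by $p$ on $\Z[1/p]$, so $D_0$ is
$KK$-contractible.
On $H$-equivariant $K$-theory it induces multiplication by $[\lambda]$ on
$R(H)[1/p]$, which is not injective.
So $K_*(D_0\rtimes H)\neq0$.

Let $Y$ be an amenable compact metrizable $G$-space, and put
\[ D=\operatorname{Ind}_H^GD_0\oplus(C(Y)\otimes\cO_2). \]
This algebra is separable, nuclear and $KK$-contractible, and its $G$-action is
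amenable.
As an $H$-algebra it has $D_0$ as a direct summand, so
$K_*(D\rtimes H)\neq0$.
By \cite[Theorem D]{GS}, there is an equivariant embedding of $D$ into a stable
Kirchberg algebra with an amenable outer action, which is a
$KK^G$-equivalence.
The unit of $C(Y)\otimes\cO_2$ gives a non-zero invariant projection there.
The corresponding corner is a $KK$-contractible unital Kirchberg algebra, and so
is isomorphic to $A$.
The action $\gamma$ on this full corner is amenable and outer, and
$K_*(A\rtimes_\gamma H)\cong K_*(D\rtimes H)$.
\end{proof}

\begin{thm}\label{torsion}
Let $G$ be a countable exact group which is not torsion-free.
There are a compact metrizable space $X$, an action $\delta\in\cX_G$ and a
continuous map $\alpha:X\to\cX_G$ such that every $\alpha^x$ is conjugate to
$\delta$, but there is no continuous family of cocycle conjugacies from
$\alpha^x$ to $\delta$.
\end{thm}
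\begin{proof}
Let $e\in C(S^2)\otimes\cO_\infty$ be a full properly infinite projection whose
class is the Bott element $b\in\widetilde K^0(S^2)$. Put
\[ E_1=e(C(S^2)\otimes\cO_\infty)e,\qquad E=\bigotimes_{n\geq1}E_1,\qquad
X=\prod_{n\geq1}S^2. \]
Then $E$ is a $C(X)$-algebra in the bootstrap class.
Each fibre of $E_1$ is a corner of $\cO_\infty$ whose unit has class $0$.
So each fibre of $E$ is a unital Kirchberg algebra in the bootstrap class with
trivial $K$-theory, and is isomorphic to $\cO_2$.
On the other hand, $K_0(E)$ is the inductive limit of the groups $K^0((S^2)^n)$
under the split injections $z\mapsto z\otimes b$.
It is therefore a non-zero free abelian group.

By Cuntz's theorem, $e\otimes1\sim1$ in $C(S^2)\otimes\cO_\infty\otimes\cO_2$.
Hence $E_1\otimes\cO_2\cong C(S^2)\otimes\cO_2$ over $S^2$.
Taking infinite tensor powers, we get $E\otimes A\cong C(X)\otimes A$ over $X$.
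Let $\gamma$ be as in Lemma \ref{nontrivial}.
The $C(X)$-linear action $\id_E\otimes\gamma$ corresponds to a continuous family
$\alpha$ of actions on $A$.
Each $\alpha^x$ is conjugate to $\delta=\id_{\cO_2}\otimes\gamma$, which is an
amenable outer action on $\cO_2\otimes A\cong A$.

A continuous family of cocycle conjugacies from $\alpha^x$ to $\delta$ would
give an isomorphism of the crossed products by $H$,
\[ E\otimes(A\rtimes_\gamma H)\cong
C(X)\otimes\cO_2\otimes(A\rtimes_\gamma H). \]
The right side has trivial $K$-theory.
The left side does not, by the K\"unneth theorem.
\end{proof}

\begin{rem}
For finite $G$, the action $\delta$ above is the action on $\cO_2$ with the
Rohlin property in the sense of \cite{I}.
Theorems \ref{main} and \ref{torsion} together settle the existence of a
continuous choice on $\cX_G$ for every countable group, since $\cX_G$ is empty
when $G$ is not exact.
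Amenability of the actions cannot be omitted.
If $G$ is exact and not amenable, the Bernoulli shift on $\bigotimes_G\cO_2$ is
outer and has an invariant state, so it is not amenable and is not cocycle
conjugate to any member of $\cX_G$.
We make no claim about amenable actions of non-exact groups on the stabilization
of $\cO_2$, to which Lemma \ref{commutative} does not apply.
\end{rem}

\end{document}
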